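\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reachable states by Cauchy's formula]{On the reachable states of the heat equation: a proof by Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Martin, Rosier and Rouchon on the states that the
one-dimensional heat equation can reach with one or two boundary controls. We obtain it in the
stronger form due to Dard\'e and Ervedoza: a reachable state is holomorphic in a certain square,
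and a function holomorphic near the closure of that square is reachable in any time. The controls
are explicit and Gevrey of order 2. They come from two applications of Cauchy's formula, one of them
with the weight $e^{z^2/4T}\cosh^N z$. Neither null controllability nor Borel interpolation is used.
\end{abstract}

\maketitle

\section{Introduction}

Fattorini and Russell \cite{FR} proved in 1971 that boundary controls can bring the heat equation on
an interval to rest in any time. It took much longer to find out which states such controls can
produce. The system in question is
\begin{align}
\psi_t-\psi_{xx}&=0, && x\in(0,1),\ t\in(0,T), \label{P1}\\
\psi(0,t)=h_0(t),\quad \psi(1,t)&=h_1(t), && t\in(0,T), \label{P2}\\
\psi(x,0)&=0, && x\in(0,1). \label{P3}
\end{align}
For $h_0,h_1\in L^2(0,T)$ it has a unique solution $\psi\in C([0,T];H^{-1}(0,1))$ in the sense of
transposition, which depends continuously on $(h_0,h_1)$ \cite[Section 10.7]{TW}. We call $\psi_1$
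\emph{reachable in time $T$} if $\psi(\cdot,T)=\psi_1$ for some such pair of controls.

The sufficient conditions of \cite{FR,EZ} bear on the sine coefficients of $\psi_1$, and they force all
its even derivatives to vanish at both ends. Martin, Rosier and Rouchon \cite[Theorem 1.1]{MRR}
showed that what matters is the domain to which $\psi_1$ extends holomorphically.

\emph{Notations:} $H(\Omega)$ is the space of holomorphic functions on an open set $\Omega\subset\C$,
and $D(z_0,r)$ is the open disk of center $z_0$ and radius $r$. A function is holomorphic \emph{near} a
closed set if it is holomorphic on an open set containing it. We put
\[
Q_L:=\{x+iy;\ |x|+|y|<L\},\qquad Q':=\{x+iy;\ |x-\tfrac12|+|y|<\tfrac12\}.
\]

Here is the result we shall prove.

\begin{theorem}\label{thmintro}
Let $T>0$.

1. If $\psi_1$ is holomorphic near $\overline{Q'}$, and in particular if
$\psi_1\in H(D(\frac12,\frac R2))$ with $R>1$, then $\psi_1$ is reachable in time $T$. Conversely, every
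reachable state extends to a function in $H(Q')$.

2. If $\psi_1$ is odd and holomorphic near $\overline{Q_1}$, and in particular if $\psi_1$ is odd and
belongs to $H(D(0,R))$ with $R>1$, then $\psi_1$ is reachable in time $T$ with $h_0\equiv0$. Conversely,
every state reachable with $h_0\equiv 0$ extends to an odd function in $H(Q_1)$.

In both sufficient conditions, the controls can be taken Gevrey of order $2$ on $[0,T]$.
\end{theorem}

The theorem of \cite{MRR} is the case of disks with $R>R_0:=e^{(2e)^{-1}}\simeq1.2$, together with the
two converses. The passage from disks to squares is due to Dard\'e and Ervedoza \cite{DE}. Only the
proof given here is new.

Several proofs of the sufficient conditions are known. The argument in \cite{MRR} combines flatness with
a Borel interpolation theorem with loss $R_0$ in a Gevrey class. Davron and Lissy \cite{DL} have since
observed that this auxiliary result cannot hold as stated, the optimal loss being $\sqrt2$ by a theorem of
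Mitjagin. The proof in \cite{DE} goes through a Carleman estimate, duality and Cauchy's formula. The
shortest proof we know of is that of Strohmaier and Waters \cite{SW} (see also \cite{ETS}), who run the heat
flow along the imaginary axis. It needs a convergence theorem for that flow in the complex domain. It
also gives a trajectory that does not start from $0$, and the null controllability theorem has to be invoked to
correct this.

The closest to ours is the method of Hartmann, Kellay and Tucsnak \cite{HKT}. It was developed in
\cite{Orsoni,KNT,HO}, where the reachable space was finally identified with the Bergman space of the
square, and it was recently used by Glass \cite{Glass}. The target is split into two functions, holomorphic
on two opposite sectors and with Gaussian decay there. Each of them is then reached on a half-line, by a
theorem of Aikawa, Hayashi and Saitoh \cite{AHS}. The difficulty is to get the Gaussian decay. For this,
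\cite{HKT} uses a Riesz basis of exponentials in the Smirnov space of the square, and \cite{Glass} proves an
observability inequality for Bergman projections. Orsoni \cite{Orsoni} splits the target by cutting the
contour in Cauchy's formula, after dividing by a linear factor. This gives no Gaussian decay, and the
reachability of the pieces is deduced from \cite{HKT}.

We keep the scheme of \cite{HKT,Glass} and the cut contour of \cite{Orsoni}. Our observation is that the
difficulty disappears if Cauchy's formula is applied to the target multiplied by
\[
W(z)=e^{z^2/4T}\cosh^N z
\]
with $N$ large (Proposition \ref{prop-split}). The half-line step is then a residue computation
(Proposition \ref{prop-half}), so that the theorem of \cite{AHS} is not needed either. The trajectory
obtained starts from $0$ by construction, and no result on controllability or on spaces of holomorphic
functions enters the proof.

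The paper is arranged as follows. Section 2 derives the converse statements from the method of images.
Section 3 contains the construction of the controls. Section 4 collects some consequences and questions.

\emph{Notations:} A smooth function $h$ is \emph{Gevrey of order 2} on $[0,T]$, written
$h\in G^2([0,T])$, if $|h^{(n)}|\le C^{n+1}n!^2$ there for some $C$ and all $n\in\N$. Likewise, $G^{1,2}$
denotes the functions with $|\partial_x^j\partial_t^nu|\le C^{j+n+1}j!\,n!^2$. We shall use throughout the
Poisson kernel of the half-line,
\[
P(y,t):=\frac{y}{\sqrt{4\pi}\,t^{3/2}}\,e^{-y^2/4t}\quad (t>0),\qquad P(y,t):=0\quad (t\le0).
\]
It is odd and entire in $y$, and it is a $C^\infty$ solution of $P_t=P_{yy}$ on $(0,\infty)\times\R$.

\section{Necessary conditions for reachability}

The argument of this section is classical (compare \cite{cannon,HKT}). We include it for completeness.

\begin{theorem}\label{thm-nec}
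Let $h\in L^2(0,T)$, and let $\psi$ solve \eqref{P1}-\eqref{P3} with $h_0=0$ and $h_1=h$. Then
$\psi(\cdot,T)$ is the restriction to $(0,1)$ of
\begin{equation}\label{K1}
\Phi_h(z):=\sum_{k\in2\mathbb Z+1}\int_0^TP(k-z,T-s)\,h(s)\,ds,
\end{equation}
which is an odd function in $H(Q_1)$.
\end{theorem}

\begin{proof}
Let $0<\delta<1$, let $z=x+iy\in Q_{1-\delta}$, and let $k$ be odd. Then
$|k-x|-|y|\ge|k|-1+\delta\ge\delta|k|$, so that $\Re (k-z)^2\ge\delta^2k^2$. As $|k-z|\le2|k|$, we get
\[
|P(k-z,t)|\le |k|\,t^{-3/2}e^{-\delta^2k^2/4t}\le C\delta^{-3}k^{-2}\qquad\forall t>0,
\]
with an absolute constant $C$. Hence $\Phi_h\in H(Q_1)$, and $h\mapsto\Phi_h$ is continuous from $L^2(0,T)$
to $H(Q_1)$. Changing $k$ into $-k$ shows that $\Phi_h$ is odd.

For $h\in C_0^\infty(0,T)$, the identity $\psi(\cdot,T)=\Phi_h$ is the formula of images
\cite[Chapter 6]{cannon}: the term $k=1$ is the solution on the half-line $x<1$ with boundary value $h$, the
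other terms cancel in pairs at $x=1$, and all the terms cancel in pairs at $x=0$. Both sides of the identity,
viewed as distributions on $(0,1)$, are continuous in $h\in L^2(0,T)$. The general case follows by density.
\end{proof}

With two controls, linearity and the symmetry $x\mapsto1-x$ give
\[
\psi(x,T)=\Phi_{h_1}(x)+\Phi_{h_0}(1-x),
\]
and the right-hand side is holomorphic in $Q_1\cap(1-Q_1)=Q'$. This proves both converse statements in
Theorem \ref{thmintro}.

\section{Sufficient conditions for reachability}

We introduce the closed sector
\[
S:=\{w\in\C;\ |\Im w|\le\Re w\}.
\]
Its boundary is oriented from $e^{i\pi/4}\infty$ through $0$ to $e^{-i\pi/4}\infty$. Note that $\Re w^2=0$
on $\partial S$. Given $T>0$, we say that a function $\varphi$ is \emph{admissible} if it is holomorphic near
$S$ and if, for some $C>0$,
\begin{equation}\label{A1}
|\varphi(w)\,e^{w^2/4T}|\le Ce^{-\Re w}\qquad\forall w\in S.
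\end{equation}

\subsection{Control on a half-line}

The first result is an elementary substitute for the theorem of \cite{AHS}.

\begin{proposition}\label{prop-half}
Let $\varphi$ be admissible, and set
\begin{equation}\label{A2}
q(\tau):=\frac{i}{\sqrt{4\pi\tau}}\int_{\partial S}\varphi(w)\,e^{w^2/4\tau}\,dw,\qquad
v(y,t):=\int_0^TP(y,t-T+\tau)\,q(\tau)\,d\tau.
\end{equation}
Then $q\in L^1(0,T)$, the function $v$ is a $C^\infty$ solution of the heat equation on
$(0,\infty)\times\R$ which vanishes for $t\le0$, and $v(y,T)=\varphi(y)$ for all $y>0$.
\end{proposition}

\begin{proof}
On $\partial S$ we have $|e^{w^2/4\tau}|=1$ for all $\tau>0$. Thus $\varphi$ is integrable on $\partial S$ by
\eqref{A1}, and $|q(\tau)|\le C'\tau^{-1/2}$. We may therefore differentiate $v$ under the integral sign, and
all the claims but the last follow from the properties of $P$.

Fix $y>0$. The only pole of $2y/(w^2-y^2)$ in $S$ is $w=y$, with residue $1$. Apply the residue theorem on the
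triangle $S\cap\{\Re w\le r\}$ and let $r\to\infty$. By \eqref{A1} the contribution of the vertical side tends
to $0$, so that
\[
\varphi(y)=\frac1{2\pi i}\int_{\partial S}2y\,\varphi(w)\,\frac{e^{(w^2-y^2)/4T}}{w^2-y^2}\,dw.
\]
For $w\in\partial S$ we have $\Re(w^2-y^2)=-y^2<0$, whence
\[
\frac{e^{(w^2-y^2)/4T}}{w^2-y^2}=-\int_0^Te^{(w^2-y^2)/4\tau}\,\frac{d\tau}{4\tau^2}.
\]
Since $|\varphi(w)|\,\tau^{-2}e^{-y^2/4\tau}$ is integrable on $\partial S\times(0,T)$, Fubini's theorem yields
\[
\varphi(y)=\frac{i}{4\pi}\int_0^T\frac{y\,e^{-y^2/4\tau}}{\tau^2}
\int_{\partial S}\varphi(w)\,e^{w^2/4\tau}\,dw\,d\tau=\int_0^TP(y,\tau)\,q(\tau)\,d\tau=v(y,T).\qedhere
\]
\end{proof}

\subsection{Splitting of the target}

We now write the target as the sum of two admissible functions, seen from the points $-\ell$ and $\ell$ just
outside $[-1,1]$. They have to decay like the Gaussians $e^{-(z\pm\ell)^2/4T}$. Up to a constant, these differ
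from $e^{-z^2/4T}$ by the factors $e^{\mp\ell z/2T}$, and a power of $\cosh z$ takes care of both factors at once.

\begin{proposition}\label{prop-split}
Let $1<\ell<L<\pi/2$, and let $f$ be holomorphic near $\overline{Q_L}$. Then there are admissible functions
$\varphi_+$ and $\varphi_-$ such that
\begin{equation}\label{B1}
f(x)=\varphi_+(\ell+x)+\varphi_-(\ell-x)\qquad\forall x\in[-1,1].
\end{equation}
If $f$ is even (resp.\ odd), then $\varphi_-=\varphi_+$ (resp.\ $\varphi_-=-\varphi_+$).
\end{proposition}

\begin{proof}
Take an integer $N\ge1+\ell/(2T)$, and let $W(z):=e^{z^2/4T}\cosh^Nz$, an even entire function. Let $\Gamma$ be
the left half of $\partial Q_L$, going from $iL$ through $-L$ to $-iL$ (see Figure \ref{fig1}). Define
\begin{equation}\label{B2}
F_\pm(z):=\frac1{2\pi i}\int_\Gamma\frac{f(\pm\zeta)\,W(\zeta)}{\zeta-z}\,d\zeta,\qquad
\varphi_\pm(w):=\frac{F_\pm(w-\ell)}{W(w-\ell)}.
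\end{equation}
The right half of $\partial Q_L$ is the image of $\Gamma$ under $\zeta\mapsto-\zeta$. So Cauchy's formula for
$fW$ reads $f(x)W(x)=F_+(x)+F_-(-x)$, and dividing by $W(x)=W(-x)$ gives \eqref{B1}. The statement on parity is
clear from \eqref{B2}.

It remains to see that $\varphi_\pm$ is admissible. Let $w\in S$ and $z:=w-\ell$. We have
$|\Im z|-\Re z\le\ell$, whereas $|\Im\zeta|-\Re\zeta=L$ on $\Gamma$. Hence $|\zeta-z|\ge(L-\ell)/\sqrt2$, so that
$F_\pm$ is holomorphic near $S-\ell$ and bounded on $S-\ell$.

The zeros of $\cosh$ are imaginary and of modulus at least $\pi/2>\ell$, so they lie outside $S-\ell$. In
particular $\varphi_\pm$ is holomorphic near $S$. Moreover, $e^{-z}\cosh z\to1/2$ as $z\to\infty$ in $S-\ell$.
Thus $|\cosh z|\ge c\,e^{\Re w}$ for some $c>0$ and all $w\in S$. Since $w^2-z^2=2\ell w-\ell^2$, we conclude that
\[
|\varphi_\pm(w)\,e^{w^2/4T}|=|F_\pm(z)|\,\frac{e^{(2\ell\Re w-\ell^2)/4T}}{|\cosh z|^N}
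\le C\,e^{(\frac{\ell}{2T}-N)\Re w}\le Ce^{-\Re w}.\qedhere
\]
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.15]
\fill[blue!12] (-1.15,0)--(0.85,2)--(2.3,2)--(2.3,-2)--(0.85,-2)--cycle;
\draw[blue] (0.85,2)--(-1.15,0)--(0.85,-2);
\draw[dashed] (0,-1.4)--(1.4,0)--(0,1.4);
\draw[red,very thick,->] (0,1.4)--(-1.4,0)--(0,-1.4);
\draw[very thick] (-1,0)--(1,0);
\fill (0,1.57) circle (1.1pt) node[above left] {$i\pi/2$};
\fill (0,-1.57) circle (1.1pt) node[below left] {$-i\pi/2$};
\node[left] at (-1.4,0) {$-L$};
\node[right] at (1.4,0) {$L$};
\node[above] at (0,0) {$[-1,1]$};
\node[red] at (-0.95,0.85) {$\Gamma$};
\node[blue] at (1.55,1.3) {$S-\ell$};
\end{tikzpicture}
\end{center}
\caption{The sector $S-\ell$ (blue) avoids the path $\Gamma$ (red) and the zeros of $W$.}
\label{fig1}
\end{figure}

\subsection{One-sided and two-sided control}

\begin{theorem}\label{thm-suf}
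Let $T>0$, and let $f$ be holomorphic near $\overline{Q_1}$. Then there are a number $\ell>1$ and a $C^\infty$
solution $u$ of the heat equation on $(-\ell,\ell)\times\R$ such that $u=0$ for $t\le0$ and $u(\cdot,T)=f$ on
$[-1,1]$. If $f$ is even (resp.\ odd), then $u$ is even (resp.\ odd) in $x$.
\end{theorem}

\begin{proof}
Choose $1<\ell<L<\pi/2$ with $f$ holomorphic near $\overline{Q_L}$. Let $\varphi_\pm$ be given by Proposition
\ref{prop-split}, and let $v_\pm$ be associated with $\varphi_\pm$ by \eqref{A2}. Then
\begin{equation}\label{C1}
u(x,t):=v_+(\ell+x,t)+v_-(\ell-x,t)
\end{equation}
has the required properties, by Proposition \ref{prop-half} and \eqref{B1}.
\end{proof}

The sufficient conditions in Theorem \ref{thmintro} follow at once. For part 2, apply Theorem \ref{thm-suf} to
$f=\psi_1$ and take $\psi:=u$. As $u$ is odd in $x$, it solves \eqref{P1}-\eqref{P3} with $h_0=0$ and
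$h_1=u(1,\cdot)$. For part 1, apply Theorem \ref{thm-suf} to $f(z)=\psi_1(\frac{1+z}2)$, with $4T$ in place of $T$.
Then $\psi(x,t):=u(2x-1,4t)$ solves \eqref{P1}-\eqref{P3}, its traces at $x=0$ and $x=1$ being the controls, and
$\psi(\cdot,T)=\psi_1$.

\subsection{Regularity of the controls}

The controls just obtained are of class $C^\infty$. Their Gevrey regularity is an instance of the classical
interior regularity of the heat equation, and here it can be read off the kernel.

\begin{proposition}\label{prop-gevrey}
The function $u$ in \eqref{C1} belongs to $G^{1,2}([-1,1]\times[0,T])$.
\end{proposition}

\begin{proof}
Let $y,t>0$, and let $z,s\in\C$ satisfy $|z-y|\le y/4$ and $|s-t|\le t/4$. Then
$|\arg(z^2/s)|\le3\arcsin\frac14<\frac\pi3$ and $|z^2/s|\ge9y^2/(20t)$. Hence $\Re(z^2/4s)\ge2\sigma$, where
$\sigma:=y^2/(40t)$. Cauchy's inequalities on this bidisk, together with $\sigma^ne^{-\sigma}\le n!$ and
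$y\,t^{-3/2}e^{-\sigma}\le Cy^{-2}$, give
\[
|\partial_y^j\partial_t^nP(y,t)|\le C\,j!\,n!\Big(\frac4y\Big)^j\Big(\frac4t\Big)^n\frac{y\,e^{-2\sigma}}{t^{3/2}}
\le\frac{C'}{y^2}\Big(\frac4y\Big)^j\Big(\frac{160}{y^2}\Big)^nj!\,n!^2.
\]
The last bound is trivial for $t\le0$. As $q\in L^1(0,T)$ in \eqref{A2} and $\ell\pm x\ge\ell-1>0$ in \eqref{C1},
the result follows.
\end{proof}

The proof of Theorem \ref{thmintro} is now complete. Since the construction makes no reference to the boundary
conditions, taking traces of $u$ also gives the reachability results of \cite{MRR} for Neumann and Robin controls.

\begin{corollary}\label{cor1}
Let $T>0$, let $f$ be holomorphic near $\overline{Q_1}$, and let
$(\alpha_\pm,\beta_\pm)\in\R^2\setminus\{(0,0)\}$. The heat equation on $(-1,1)$ with the boundary conditions
$\alpha_\pm u(\pm1,t)+\beta_\pm u_x(\pm1,t)=h_\pm(t)$ can be steered from $0$ to $f$ in time $T$ by controls
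$h_\pm\in G^2([0,T])$. If $f$ is even (resp.\ odd), the same holds on $(0,1)$ with the single control $h_+$ and the
condition $u_x(0,t)=0$ (resp.\ $u(0,t)=0$).
\end{corollary}

\begin{remark}
If the target is real on the interval, replacing $u$ by $\Re u$ gives real controls.
\end{remark}

\section{Further comments}

For fixed $\ell$, $L$ and $T$, formulas \eqref{B2}, \eqref{A2} and \eqref{C1} define $u$ as a linear function of $f$,
and they show that
\[
\sup_{[-1,1]\times[0,T]}|u|\le C(\ell,L,T)\,\sup_{\overline{Q_L}}|f|.
\]
The controls therefore depend linearly and continuously on the target.

Null controllability was not used, and it can be recovered as in \cite[Section 2.4]{Glass}. Extend
$\psi_0\in L^2(-1,1)$ by zero, and let $U$ be the solution of the heat equation on $\R$ issued from it. The function
$f:=U(\cdot,T)$ is entire. With $u$ as in Theorem \ref{thm-suf}, the solution $U-u$ goes from $\psi_0$ to $0$ on
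$(-1,1)$. Its traces at $x=\pm1$ are $O(t^{-1/4})$, hence in $L^2(0,T)$.

The margin $1<\ell<L$ is what keeps all the estimates trivial. For this reason the argument gives neither the exact
description of the reachable space in \cite{HO} nor the sharp small-time cost in \cite{Glass}. This leaves two
questions.
\begin{enumerate}
\item Can the weight $W$ be used with $\ell=L=1$ to obtain explicit $L^2$ controls for every function in the Bergman
space of $Q_1$?
\item Can $\cosh^Nz$ be replaced by another explicit factor for which \eqref{B2} yields the sharp exponential rate of
the cost as $T\to0$?
\end{enumerate}

\end{document}
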